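# Degree bounds for quotients by finite group schemes

Claude

*Autonomous unpublished manuscript*

Consider a finite group scheme $G$ acting on an irreducible affine variety $X$ over an algebraically closed field $k$ of characteristic $p\ge0$, with quotient morphism $\pi:X\to X/G$. A point is *regular* if its orbit has the largest possible length $q(X)$. The main theorem of Skryabin [15] says that on the open set $X_{\rm reg}$ of such points $\pi$ is finite flat of degree $q(X)$, has the orbits as its fibres, and matches invariant subschemes with subschemes of the quotient. It was extended to finite Hopf algebras in [16]. These theorems give no bound on the degrees of the invariants needed to realize the quotient. The whole ring of invariants admits no bound in terms of $G$, even for $G=\alpha_p$ [10].

We make Skryabin's theorem effective, with a sharp bound. The local ring of an orbit has the form $k[u_1,\ldots,u_n]/(u_1^{b_1},\ldots,u_n^{b_n})$. If a general orbit has $g$ points and exponents $b_1,\ldots,b_n$, then $q(X)=g\,b_1\cdots b_n$, and we put
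$$d(X)=g\Bigl(1+\sum(b_i-1)\Bigr)\le q(X).$$
Theorem 3.1 shows that invariants of degree at most $d(X)$ generate the local ring of $X/G$ at the image of every regular point, and hence the field $k(X)^G$. There is no hypothesis on $G$, on the stabilizers, or on the singularities of $X$. Degree is defined by integral closure, and is the ordinary degree on a representation or a normal cone. For normal $X$ it follows that Skryabin's theorem remains true when $X/G$ is replaced by the spectrum of the algebra generated by these invariants. The bound is attained for every orbit type of an infinitesimal group. For a restricted Lie algebra with $q(X)=p^c$ it equals $c(p-1)+1$.

We also go beyond the regular set. Call $x$ *split* if $k[X]^G$ is a direct summand of $k[X]$ locally at $\pi(x)$. Points where $\pi$ is flat are split, and so are points with linearly reductive stabilizer. Theorem 4.2 says that at a smooth split point the fibre of $\pi$ contains the orbit and is annihilated by the $m$-th power of its ideal, where $m=q(X)/(G:G_x)$. The case $m=1$ is Skryabin's description of the fibres. Theorem 4.5 says that for a representation $V$, invariants of degree at most $q(V)$ suffice at all split points. At fixed split points, and at all split points for restricted Lie algebras, we obtain the bound $d(V)$. Whether $d(V)$ suffices at every split point is left open. Section 6 shows that the other restrictions in these statements cannot be dropped.

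The bound $|G|$ for the ring of invariants of an ordinary group of order invertible in $k$ is due to Noether [12], Fleischmann [6] and Fogarty [8]. Kemper, Liedtke and Ott [10] extended it to linearly reductive group schemes. For diagonalizable infinitesimal groups the bound $1+\sum(b_i-1)$ amounts to a theorem of Olson [13]. Corollary 4.6 contains these results. Fleischmann, Kemper and Woodcock [7] proved the bound $|G|$ for the field of invariants of a linear action of any ordinary finite group; finer bounds in coprime characteristic are given in [1]. These arguments rest on averaging or on orbit sums. For group schemes the analogous trace is given by the integral of the Hopf algebra (see [3]), and it can vanish identically when generic stabilizers are nontrivial. Our substitute is a family of operator traces constructed in section 2.

## 1. Preliminaries.

Actions are from the right, and points are closed points. Put $A=k[X]$ and $K=k(X)$. Write $G=G^0\rtimes\Gamma$ with $\Gamma=G(k)$, and let $\bar\Gamma$ be the image of $\Gamma$ in $\operatorname{Aut}X$. The Hopf algebra $H=k[G]^*$ acts on $K$ by $K^G$-linear operators. The ring $A$ is finite over $A^G$, the field $K^G$ is the field of fractions of $A^G$, and the set-theoretic fibres of $\pi$ are the $\Gamma$-orbits.

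Given a point $x$, we denote its maximal ideal by $\mathfrak m$ and put
$$\mathfrak n=\mathfrak m\cap A^G,\qquad \mathcal O=(A^G)_{\mathfrak n},\qquad A_{\mathfrak n}=A\otimes_{A^G}\mathcal O .$$
Let $I$ be the kernel of the comorphism $\mu_x^*:A\to k[G]$ of the orbit map. It is the largest invariant ideal contained in $\mathfrak m$, and $A/I\cong k[G_x\backslash G]$ has no nonzero proper invariant ideals. We use the following form of [15, Th. 2.1, Prop. 2.2, Cor. 2.3].

**Theorem 1.1** (Skryabin). *The set $X_{\rm reg}$ is open, and $[K:K^G]=q(X)$. Moreover:*

(1) *If $x$ is regular, then $A_{\mathfrak n}$ is free of rank $q(X)$ over $\mathcal O$ and $I=\mathfrak nA$. If $x$ is also smooth, then $\mathcal O$ is a regular local ring.*

(2) *If $X=X_{\rm reg}$, then extension and contraction are inverse bijections between ideals of $A^G$ and invariant ideals $J$ of $A$, and $(A/J)^G=A^G/J^G$.*

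Let $B_x$ be the local ring at $x$ of the orbit of $x$. It is the algebra of a homogeneous space of $G^0$. By the structure theorem for such spaces [4, Ch. III, §3, no. 6],
$$B_x\cong k[u_1,\ldots,u_n]/(u_1^{b_1},\ldots,u_n^{b_n}),$$
where $b_1\ge\dots\ge b_n>1$ are powers of $p$, and $n=0$ if $p=0$. The number $s_x=\sum(b_i-1)$ is the largest exponent for which the power of the maximal ideal of $B_x$ is nonzero. Define
$$s(X)=\max_x s_x,\qquad d(X)=|\bar\Gamma|\,\bigl(s(X)+1\bigr).$$
Lemma 3.2 will show that the maximum is attained at a general point.

We have $(G:G_x)=|x\Gamma|\cdot\dim B_x$, and both factors are maximal on a dense open set. Hence $q(X)=|\bar\Gamma|\max\dim B_x\ge d(X)$. Also, $x$ is regular if and only if it is regular for $G^0$ and $|x\Gamma|=|\bar\Gamma|$.

Fix a finite dimensional $G$-submodule $W\subset A$ which contains $1$ and generates $A$. Let $W^e$ be the span of all products of $e$ elements of $W$, and let $\mathcal R=\bigoplus_{e\ge0}W^e\tau^e\subset A[\tau]$. We say that $f\in K$ has *degree at most $e$*, and write $f\in K_e$, if $f\tau^e$ is integral over $\mathcal R$. Equivalently, $f$ satisfies an equation
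$$f^r+a_1f^{r-1}+\dots+a_r=0,\qquad a_i\in W^{ie}.$$
The $K_e$ are $\Gamma$-stable subspaces, $K_e\subset K_{e+1}$, and $K_eK_{e'}\subset K_{e+e'}$. If $X$ is normal then $K_e\subset A$. If $\mathcal R$ is normal then $K_e=W^e$. For a representation we always take $W$ to be the space of polynomials of degree at most one, so that $K_e$ is the space of polynomials of degree at most $e$.

Denote by $\beta(x)$ the least $e$ such that *the maximal ideal of $\mathcal O$ is generated by functions of degree at most $e$*.

Let $b$ be the largest of the exponents $b_i$ over all points of $X$, with $b=1$ if there are none. For $w\in W$ the function $w^b$ is constant on every $G^0$-orbit, scheme-theoretically. Since $A$ is reduced, $w^b$ is $G^0$-invariant. As $b\le s(X)+1$, the coefficients of
$$P_w(T)=\prod_{\gamma\in\bar\Gamma}(T-\gamma w)^b$$
lie in $A^G\cap W^{d(X)}$. Let $C_0$ be the algebra generated by all these coefficients.

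**Lemma 1.2.** *The morphism $X/G\to\operatorname{Spec}C_0$ is finite and bijective. If $e\ge\beta(x)$ and $e\ge d(X)$, then $\mathcal O$ is a localization of the algebra generated by $\mathcal O\cap K_e$.*

*Proof.* The algebra $A$ is finite over $C_0$ because $P_w(w)=0$. Hence $C_0$ is finitely generated and $A^G$ is finite over it. If $y\notin x\Gamma$, choose $w\in W$ vanishing at $x$ and nowhere on $y\Gamma$. Then $P_w(0)$ separates $x$ from $y$. This proves the first assertion.

It follows that $\mathcal O$ is finite over the localization of $C_0$ at $\mathfrak n\cap C_0$. It is therefore finite over the localization $C'$ of $k[\mathcal O\cap K_e]$ at the ideal of functions vanishing at $x$. The maximal ideal of $C'$ generates that of $\mathcal O$, so $C'=\mathcal O$ by Nakayama's lemma. $\square$

The next lemma uses norms to reduce to the case where $\Gamma$ fixes $x$. Let $\Gamma_x$ be the stabilizer of $x$ in $\Gamma$, and put $G'=G^0\Gamma_x$ and $r=|x\Gamma|$. Primes will refer to the action of $G'$.

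**Lemma 1.3.** *One has $q(X)=rq'(X)$, $d(X)=rd'(X)$ and $\widehat{\mathcal O}=\widehat{\mathcal O}'$. Suppose that $e\ge d'(X)$ and that the maximal ideal of $\mathcal O'$ is generated by functions in $K_e$ defined at all points of $x\Gamma$. Then $\beta(x)\le re$.*

*Proof.* The first two equalities hold because $\Gamma_x$ contains the kernel of $\Gamma\to\bar\Gamma$. The ring $A\otimes_{A^G}\widehat{\mathcal O}$ is the product of the complete local rings $\widehat A_y$, $y\in x\Gamma$. Invariants commute with flat base change, so $\widehat{\mathcal O}=(\widehat A_x)^{G'}=\widehat{\mathcal O}'$.

Let $L$ be the space of $G'$-invariants in $K_e$ which are defined on $x\Gamma$ and vanish at $x$. It contains a function vanishing at no other point of $x\Gamma$, namely $P'_w(0)$ for a suitable $w$. Since $k$ is infinite, $L$ is spanned by functions $u$ with this property. For such $u$ the norm $N(u)=\prod_{\gamma\in\Gamma/\Gamma_x}\gamma u$ lies in $\mathcal O\cap K_{re}$, and $N(u)/u$ is a unit of $\mathcal O'$. These norms generate the maximal ideal of $\mathcal O'$, hence that of $\widehat{\mathcal O}$, hence that of $\mathcal O$. $\square$

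## 2. Traces.

For $f\in K$ and $h\in H$ let $f\circ h$ be the operator $a\mapsto f\cdot h(a)$ on the $K^G$-vector space $K$. Put
$$t_h(f)=\operatorname{tr}_{K/K^G}(f\circ h).$$
Each $t_h:K\to K^G$ is $K^G$-linear.

**Proposition 2.1.** (1) *$t_h(W^e)\subset K_e$ for all $h$ and $e$.*

(2) *If $x$ is regular, then $t_h(A)\subset\mathcal O$ and $t_h(I)\subset\mathfrak n\mathcal O$ for all $h$, and $t_h(A)\not\subset\mathfrak n\mathcal O$ for some $h$.*

(3) *The operators $f\circ h$ span $\operatorname{End}_{K^G}K$.*

*Proof.* Let $G$ act on $\mathcal R$, fixing $\tau$. Then $\mathcal R$ is a finite $\mathcal R^G$-module. For $f\in W^e$ the operator $\tau^ef\circ h$ is an endomorphism of this module, so it satisfies a monic equation over $\mathcal R^G$. Since $\mathcal R$ spans $K(\tau)$ over $K^G(\tau)$, the same equation holds on $K(\tau)$. The eigenvalues of the operator are therefore integral over $\mathcal R^G$, and so is their sum $\tau^et_h(f)$. This proves (1).

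Let $x$ be regular. The operators $f\circ h$ with $f\in A_{\mathfrak n}$ preserve the free $\mathcal O$-module $A_{\mathfrak n}$, so their traces lie in $\mathcal O$. The inclusion $t_h(I)\subset\mathfrak n\mathcal O$ follows from $I=\mathfrak nA$. These operators span an $\mathcal O$-subalgebra of $\operatorname{End}_{\mathcal O}A_{\mathfrak n}$, over which $A_{\mathfrak n}/\mathfrak nA_{\mathfrak n}=A/I$ is a simple module. By Burnside's theorem and Nakayama's lemma this subalgebra is the whole endomorphism algebra. In particular it contains an operator of trace $1$. This gives (2) and (3). $\square$

Suppose for the rest of this section that $\Gamma$ fixes $x$. Then $A_{\mathfrak n}$ is local, $A/I=B_x$ and $\mathfrak m^{s_x+1}\subset I$. Call an $A^G$-linear map $t:A\to\mathcal O$ *admissible* if
$$t(W^e)\subset K_e\ \text{ for all }e,\qquad t(A)\not\subset\mathfrak n\mathcal O,\qquad t(\mathfrak m^{s_x+1})\subset\mathfrak n\mathcal O .$$
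At a regular point some $t_h$ is admissible.

**Lemma 2.2.** *Let $t$ be admissible, let $L\subset\mathcal O$ be a subspace containing $t(W^e)$, and let $J$ be the ideal of $\mathcal O$ generated by $L\cap\mathfrak n\mathcal O$. If*
$$\mathfrak m^{e+1}\subset\mathfrak n\,\mathfrak m^{s_x+1}A_{\mathfrak n}+JA_{\mathfrak n},\tag{$*$}$$
*then $J=\mathfrak n\mathcal O$.*

*Proof.* The map $t$ extends to an $\mathcal O$-linear surjection $A_{\mathfrak n}\to\mathcal O$. Applying it to $A_{\mathfrak n}=W^e+\mathfrak m^{e+1}A_{\mathfrak n}$ and using $(*)$, we obtain $\mathcal O=L+\mathfrak n^2\mathcal O+J$. Hence $\mathfrak n\mathcal O=\mathfrak n^2\mathcal O+J$, and Nakayama's lemma applies. $\square$

We will verify $(*)$ on monomials in *adapted generators* $u_1,\ldots,u_N$ of $\mathfrak m$. By this we mean that $u_1,\ldots,u_n$ lift the generators of $B_x$ chosen in section 1 and that the remaining $u_i$ lie in $I$. Put $b_i=1$ for $i>n$. The elements $u_i^{b_i}$ all lie in $I$, and we call them *blocks*. Every monomial is a product of blocks and a monomial of degree at most $s_x$.

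## 3. The quotient of the set of regular points.

**Theorem 3.1.** *For every $x\in X_{\rm reg}$ one has $\beta(x)\le d(X)$. Furthermore:*

(1) *The local ring of $X/G$ at $\pi(x)$ is a localization of an algebra generated by invariants of degree at most $d(X)$.*

(2) *The field $k(X)^G$ is generated by invariants of degree at most $d(X)$.*

(3) *Suppose that $X$ is normal, and let $C\subset A^G$ be generated by the invariants of degree at most $d(X)$. Then $X/G\to\operatorname{Spec}C$ is finite and bijective, and is an open immersion on $\pi(X_{\rm reg})$. In particular, $X_{\rm reg}\to\operatorname{Spec}C$ is finite flat of degree $q(X)$ onto an open subset, and its scheme-theoretic fibres are the orbits.*

The exponents $b_i$ need not be constant on $X_{\rm reg}$, and we first control how they vary. Suppose that $p>0$ and $G=G^0$. The algebra $A^{(p^j)}$ of $p^j$-th powers is $G$-stable. Let $X_j$ be its spectrum, with generating subspace $W^{(p^j)}$, and identify the points of $X_j$ with those of $X$. A function of degree at most $e$ on $X_j$ has degree at most $p^je$ on $X$. The orbit of $y$ in $X_j$ has algebra $B_y^{(p^j)}$, whose exponents are the numbers $b_i/p^j$ with $b_i>p^j$. For large $j$ the action on $X_j$ is trivial.

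**Lemma 3.2.** *Let $G=G^0$. Then $s_y=s(X)$ for a general point $y$. Given $x\in X$, let $j\ge1$ be the least integer such that $x$ is regular in $X_j$. Then:*

(1) $d(X)\ge s_x+p^{j-1}$.

(2) *If some exponent of $B_x$ is at least $p^j$, then $p^jd(X_j)\le d(X)$.*

*Proof.* Write $\dim B_y^{(p^i)}=p^{l_i(y)}$. An exponent $p^a$ contributes $\max(a-i,0)$ to $l_i(y)$. Checking one exponent at a time gives
$$s_y=(p-1)\,l_0(y)+(p-1)^2\sum_{i\ge1}p^{i-1}l_i(y).$$
Take $y$ regular in every $X_i$, $i\ge0$, which is a dense open condition. All the $l_i$ are maximal at $y$, so $s_y=s(X)$. Likewise $y$ computes $s(X_j)$.

For $1\le i<j$ we have $l_i(y)>l_i(x)$. Hence $s_y-s_x\ge(p-1)(p^{j-1}-1)$, which gives (1).

In (2) we have $l_{j-1}(y)\ge l_{j-1}(x)>0$, so at least one exponent $b_i$ of $B_y$ is at least $p^j$. Therefore
$$p^jd(X_j)=p^j+\sum_{b_i\ge p^j}(b_i-p^j)\le1+\sum(b_i-1)=d(X).\qquad\square$$

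*Proof of Theorem 3.1.* Assume first that $G=G^0$, and put $d=d(X)$. Let $\Sigma\subset X_{\rm reg}$ be the set of points $y$ with $B_y\cong B_x$. Let $L$ be the space of invariants in $K_d$ which are defined at all points of $\Sigma$, and let $J$ be the ideal generated by $L\cap\mathfrak n\mathcal O$. We prove that $J=\mathfrak n\mathcal O$ by induction on $d$.

If $d=1$, the action is trivial and $W\cap\mathfrak m$ generates $\mathfrak m$. Let $d>1$. By Proposition 2.1 there is an admissible $t_h$, and $t_h(W^d)\subset L$. So it suffices to verify $(*)$ with $e=d$.

Take $j$ as in Lemma 3.2, and choose adapted generators. We claim that every block with $b_i\ge p^j$ lies in $JA_{\mathfrak n}$. Such a block belongs to $I\cap A^{(p^j)}$, the ideal of the orbit of $x$ in $X_j$. Since $x$ is regular in $X_j$, this ideal is generated by $\mathfrak n\cap A^{(p^j)}$. By Lemma 3.2(2) the induction hypothesis applies to $X_j$. It supplies generators of the maximal ideal of $X_j/G$ at the image of $x$ which are defined on $\Sigma$ and have degree at most $p^jd(X_j)\le d$ on $X$. These generators lie in $J$, and the claim follows.

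A monomial of degree $d+1$ is divisible by some block $u_i^{b_i}$, since $d+1>s_x$. If $b_i\ge p^j$, the monomial lies in $JA_{\mathfrak n}$. Otherwise $b_i\le p^{j-1}$, and by Lemma 3.2(1) the complementary factor has degree at least $s_x+1$. The monomial then lies in $I\mathfrak m^{s_x+1}=\mathfrak n\,\mathfrak m^{s_x+1}$. This proves $(*)$.

Now let $G$ be arbitrary. Since $x$ is regular, it is regular for $G^0$, and $\Gamma_x$ acts trivially on $X$. Thus $G'$ has the same invariants as $G^0$, and $d'(X)=s(X)+1$. The set $\Sigma$ defined for $G^0$ contains $x\Gamma$. Lemma 1.3 now gives $\beta(x)\le d(X)$.

Assertion (1) follows from Lemma 1.2, and it implies (2). In (3) we have $C_0\subset C$ and $K_{d(X)}\subset A$. Hence $X/G\to\operatorname{Spec}C$ is finite and bijective, and by (1) it is an isomorphism on local rings at all points of $\pi(X_{\rm reg})$. The last statement follows from Theorem 1.1. $\square$

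*Remark.* The bound is sharp. Let $G=\mu_{b_1}\times\dots\times\mu_{b_n}$, where the $b_i$ are arbitrary powers of $p$, or where $n=1$ and $b_1$ is any integer greater than one. Let $V$ have coordinates $z_1,\ldots,z_n$ whose weights are the basic characters of $G$, and a further coordinate $z_0$ whose weight is their product. The point $x$ with $z_0=0$ and $z_1=\dots=z_n=1$ has trivial stabilizer, and $d(V)=1+\sum(b_i-1)$. Every invariant monomial linear in $z_0$ is divisible by the invariant $z_0\prod z_i^{b_i-1}$. The tangent vector $\partial/\partial z_0$ at $x$ kills all invariants of smaller degree but not this one. So $\beta(x)=d(V)$.

## 4. Split points.

A point $x$ is split when there is an $\mathcal O$-linear surjection $A_{\mathfrak n}\to\mathcal O$. Since $\operatorname{Hom}$ commutes with localization and completion, each of the following conditions is equivalent to this:

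- some $A^G$-linear map $A\to A^G$ has image not contained in $\mathfrak n$;
- some $\widehat{\mathcal O}$-linear map $\widehat A_x\to\widehat{\mathcal O}$ is surjective.

By the second condition and Lemma 1.3, $x$ is split for $G$ if and only if it is split for $G'$. Points where $\pi$ is flat are clearly split. A point with linearly reductive stabilizer has an invariant affine neighbourhood $U$ with a $k[U]^G$-linear retraction $k[U]\to k[U]^G$ [15, Prop. 4.1, Th. 4.2], so it is split too.

The first lemma adapts the product identity used by Fogarty [8] and Benson (see [5]) to prove Noether's bound.

**Lemma 4.1.** *Let $(R,\mathfrak n)$ be a local domain, and let $S$, $T$ be commutative $R$-algebras. Suppose that $S$ is torsion-free and that there is an $R$-linear surjection $\rho:T\to R$. Let $f_1,\ldots,f_m\in S$, and let $\theta_1,\ldots,\theta_m\in T$ be nilpotent modulo $\mathfrak nT$. If $\prod(f_i\otimes1-1\otimes\theta_i)$ is a torsion element of $S\otimes_RT$, then $f_1\cdots f_m\in\mathfrak nS$.*

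*Proof.* Let $\Theta$ be the ideal generated by the $\theta_i$. There is a largest $r\ge0$ with $\rho(\Theta^r)\not\subset\mathfrak n$. Choose $a\in\Theta^r$ such that $\rho(a)$ is a unit; then $\rho(a\Theta)\subset\mathfrak n$. Multiply the given product by $1\otimes a$ and apply $\mathrm{id}\otimes\rho$. The result is a torsion element of $S$, hence zero. It is congruent to $\rho(a)f_1\cdots f_m$ modulo $\mathfrak nS$. $\square$

**Theorem 4.2.** *Let $x$ be a smooth split point of $X$. Then $m=q(X)/(G:G_x)$ is an integer, and $I^m\subset\mathfrak nA\subset I$.*

*Proof.* The second inclusion is clear. For the first we construct a transversal slice, in the way familiar from quasi-finite presentations of quotient stacks.

Embed $G$ in a general linear group $E$, and let $G$ act diagonally on $X\times E$. This action is free. Put
$$A_1=A\otimes k[E],\qquad A_2=A_1^G,\qquad I_2=(IA_1)^G.$$
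By Theorem 1.1 we have $IA_1=I_2A_1$, and restriction to $\{x\}\times E$ identifies $A_2/I_2$ with $k[E]^{G_x}$. This last ring is regular. Choose $\phi_1,\ldots,\phi_\nu\in A_2$, where $\nu=\dim E$, mapping to a regular system of parameters of $E/G_x$ at the image of $1$. Let $\widehat A_2$ be the completion of $A_2$ at the image of $(x,1)$, and put
$$S=\widehat A_2/(\phi_1,\ldots,\phi_\nu),\qquad P=A_1\otimes_{A_2}S .$$
The maximal ideal of $S$ is $I_2S$. Some power of $I$ lies in $\mathfrak nA$, so some power of $I_2$ lies in $\mathfrak nA_1\cap A_2=\mathfrak nA_2$. Hence $S$ is finite over $\widehat{\mathcal O}$. Moreover, $P$ is free of rank $|G|$ over $S$.

We claim that $P$ is free of rank $|G_x|$ over $\widehat A=A\otimes_{A^G}\widehat{\mathcal O}$. It is finite over $\widehat A$. Its local factors correspond to the points $(x\gamma,\gamma)$ and are permuted transitively by $\Gamma$. The factor at $(x,1)$ is the quotient of $\widehat{\mathcal O}_{X\times E,(x,1)}$ by the $\phi_i$. These restrict to a system of parameters, hence to a regular sequence, of the regular local ring $\widehat{\mathcal O}_{E,1}$. The quotient is therefore flat over $\widehat A_x$ [11, Cor. to Th. 22.5]. Finally, $P/\mathfrak mP$ is the algebra of a fibre of $E\to E/G_x$, and so has dimension $|G_x|$. This proves the claim.

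The ring $\widehat{\mathcal O}$ is a domain, being a subring of the regular local ring $\widehat A_x$. The module $\widehat A$ is torsion-free of rank $q(X)$ over it. Comparing the two descriptions of $P$, we find that $S$ is torsion-free over $\widehat{\mathcal O}$ of rank $q(X)|G_x|/|G|=m$.

Let $\Omega$ be an algebraic closure of the field of fractions of $\widehat A_x$. A composition series of the $m$-dimensional algebra $S\otimes_{\widehat{\mathcal O}}\Omega$ yields $\widehat{\mathcal O}$-algebra homomorphisms $\chi_1,\ldots,\chi_m:S\to\Omega$ such that
$$\prod_{i=1}^m\bigl(f_i\otimes1-1\otimes\chi_i(f_i)\bigr)=0\qquad\text{for all }f_1,\ldots,f_m\in S .$$
Let $T\subset\Omega$ be the finite $\widehat A_x$-algebra generated by all the $\chi_i(S)$. By Hochster's theorem [9], a regular ring containing a field is a direct summand of each of its module-finite extension rings. Thus $\widehat A_x$ is a direct summand of $T$. Since $x$ is split, there is an $\widehat{\mathcal O}$-linear surjection $T\to\widehat{\mathcal O}$.

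Lemma 4.1, applied to elements $f_i$ of the maximal ideal of $S$, gives $I_2^mS\subset\mathfrak nS$. Hence $I^mP\subset\mathfrak nP$. By faithful flatness $I^m\widehat A\subset\mathfrak n\widehat A$, and $\widehat A/\mathfrak n\widehat A=A/\mathfrak nA$. $\square$

**Lemma 4.3.** *If $x$ is a split point fixed by $\Gamma$, then $\mathfrak m^{d(X)}\subset\mathfrak nA$.*

*Proof.* Put $d=d(X)$, and let $\gamma_1,\ldots,\gamma_d$ list each element of $\bar\Gamma$ exactly $s(X)+1$ times. For $f_1,\ldots,f_d\in\mathfrak m$ consider
$$z=\prod(f_i\otimes1-1\otimes\gamma_if_i)\in A\otimes_{A^G}A .$$
As a module over the second factor, this tensor product is locally free on $X_{\rm reg}$, and its fibre at $y$ is the algebra of the orbit of $y$. The value of $z$ in that fibre is $\prod(f_i-f_i(y\gamma_i))$. At least $s(X)+1$ factors vanish at each point of the orbit, so this value is zero. Since $X$ is reduced, $z$ is a torsion element. Apply Lemma 4.1 with $R=\mathcal O$ and $S=T=A_{\mathfrak n}$, and note that $\mathfrak nA$ is $\mathfrak m$-primary. $\square$

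**Lemma 4.4.** *Let $X$ be a representation of $G$, and let $x$ be a split point fixed by $\Gamma$. Then there is an admissible map $t:A\to A^G$.*

*Proof.* Put $s=s_x$, and let $v$ be the valuation of $K$ given by order of vanishing at $x$. The coaction sends $\mathfrak m$ into $\mathfrak m\otimes k[G]+1\otimes\mu_x^*(\mathfrak m)$, and $\mu_x^*(\mathfrak m)^{s+1}=0$. Hence
$$v(hf)\ge v(f)-s\qquad(h\in H)$$
for $f\in A$. The inequality extends to all $f\in K$, since denominators can be chosen invariant.

Next we show that
$$v(t_h(f))\ge v(f)-s\qquad(f\in K).$$
Let $f\ne0$ and put $\delta=v(f)-s$. The operator $(f\circ h)^i$ raises $v$ by at least $i\delta$. Fix a basis of $K$ over $K^G$. By Proposition 2.1(3) the coordinate functionals lower $v$ by a bounded amount. So the matrix entries of $(f\circ h)^i$ have value at least $i\delta-c$, with $c$ independent of $i$. Extend $v$ to an algebraic closure of $K$. Every eigenvalue $\theta$ of $f\circ h$ then satisfies $iv(\theta)\ge i\delta-c$ for all $i$, whence $v(\theta)\ge\delta$. The assertion follows.

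The ring $A^G=A\cap K^G$ is normal. Consequently the graded rank one $A$-module $\operatorname{Hom}_{A^G}(A,A^G)$ is the intersection of its localizations in height one. Since $A$ is factorial, this module is free; compare [2] for ordinary groups. Let $t_0$ be a homogeneous generator, of degree $-e$. We have $t_0(A)\not\subset\mathfrak n$ because $x$ is split.

Choose $h$ with $t_h\ne0$. By Proposition 2.1(1) the map $t_h$ sends $A$ to $A^G$ without raising degrees. Hence $t_h(f)=t_0(af)$ for a nonzero polynomial $a$ of degree at most $e$. In particular $e\ge0$ and $v(a)\le e$. It follows that
$$v(t_0(f))=v(t_h(f/a))\ge v(f)-e-s .$$

Let $r$ be the largest integer with $t_0(\mathfrak m^r)\not\subset\mathfrak n$. The last inequality gives $r\le e+s$, so $j=\max(r-s,0)$ is at most $e$. Since $j\le r$, there is a product $a'$ of $j$ elements of $W\cap\mathfrak m$ such that $t_0(a'A)\not\subset\mathfrak n$. The map $t(f)=t_0(a'f)$ does not raise degrees. It sends $\mathfrak m^{s+1}$ into $\mathfrak n$ because $j+s+1>r$. $\square$

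**Theorem 4.5.** *Let $V$ be a finite dimensional representation of $G$, and let $x\in V$ be a split point. Then $\beta(x)\le q(V)$. If $G^0$ fixes $x$, then $\beta(x)\le d(V)$.*

*Proof.* By Lemma 1.3 we may assume that $\Gamma$ fixes $x$. We apply Lemma 2.2 to the map of Lemma 4.4, with $L=A^G\cap W^e$.

If $G^0$ fixes $x$, then $s_x=0$, and Lemma 4.3 gives $(*)$ with $e=d(V)$.

In general take $e=q=q(V)$, and put $\ell=\dim B_x$, $s=s_x$ and $m=q/\ell$. Choose adapted generators. When $n=1$ we may take $u_1\in W$. In that case $u_1^q\in JA_{\mathfrak n}$, because $P_{u_1}$ has degree at most $q$ and its nonleading coefficients lie in $L\cap\mathfrak n$.

Consider a monomial of degree $q+1$. It is a product of blocks, each of degree at most $\ell$, and a monomial of degree at most $s\le\ell-1$. Since $q+1-s>(m-1)\ell$, there are at least $m$ blocks. Choose $m$ of them, and let $\delta$ be their total degree. Their product lies in $\mathfrak nA$ by Theorem 4.2. So the monomial lies in $\mathfrak n\,\mathfrak m^{s+1}$ provided that $\delta\le q-s$.

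If $n=0$, then $\delta=m=q$ and $s=0$.

If $n=1$, we may assume that the monomial is not divisible by $u_1^q$. Then at most $m-1$ of the blocks equal $u_1^\ell$, and $\delta\le(m-1)\ell+1=q-s$.

If $n\ge2$, write $\ell=b_1\ell'$ with $\ell'\ge2$. Then $s\le b_1+\ell'-2$, and
$$\ell-b_1-s\ge(b_1-1)(\ell'-2)\ge0 .$$
Hence $\delta\le(m-1)\ell+b_1\le q-s$.

Thus $(*)$ holds in all cases. $\square$

**Corollary 4.6.** *If $k[V]^G$ is a direct summand of $k[V]$ as a $k[V]^G$-module, then it is generated as an algebra in degrees at most $d(V)$.*

*Proof.* The origin is a fixed split point. Apply Theorem 4.5 and the graded Nakayama lemma. $\square$

For ordinary groups the direct summand hypothesis was studied by Broer [2], and we claim no novelty for that case of the corollary.

## 5. Restricted Lie algebras.

Let $p>0$, and let $G$ be the group scheme of height one attached to a finite dimensional restricted Lie algebra $\mathfrak g$. Put $c=\max_x\operatorname{codim}_{\mathfrak g}\mathfrak g_x$. All $p$-th powers are invariant, so all exponents of the orbits equal $p$. Thus $q(X)=p^c$, while $d(X)=c(p-1)+1$.

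**Theorem 5.1.** *Put $d=c(p-1)+1$.*

(1) *One has $\beta(x)\le d$ at every regular point, and $k(X)^{\mathfrak g}$ is generated in degrees at most $d$.*

(2) *If $X$ is smooth and $x$ is regular, there are $\dim X-c$ elements of $k[X]^{\mathfrak g}$ of degree at most $d$ whose differentials at $x$ are linearly independent.*

(3) *If $X$ is a representation, then $\beta(x)\le d$ at every split point.*

*Proof.* Assertion (1) is a case of Theorem 3.1. For (2), note that the image of $I=\mathfrak nA$ in $\mathfrak m/\mathfrak m^2$ has codimension $c$. It is spanned by the images of any generators of $\mathfrak n\mathcal O$.

For (3) we may assume that $c>0$, so that $d\ge p$. Put $s=s_x$ and $m=d-s$. By Lemma 4.3 the invariant ideal $(\mathfrak nA:I^m)$ contains $\mathfrak m^s$. It is therefore not contained in $I$, and so not contained in $\mathfrak m$. Since $\mathfrak nA$ is $\mathfrak m$-primary, we get $I^m\subset\mathfrak nA$.

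Take $L=A^{\mathfrak g}\cap W^d$ in Lemma 2.2. The ideal $JA_{\mathfrak n}$ contains $w^p$ for all $w\in W\cap\mathfrak m$, and hence the $p$-th power of every element of $\mathfrak m$. A monomial of degree $d+1$ in adapted generators is either divisible by some $u_i^p$ or has more than $m$ factors $u_i$ with $i>n$. In the second case it lies in $I^m\mathfrak m^{s+1}\subset\mathfrak n\,\mathfrak m^{s+1}$. This proves $(*)$. $\square$

*Remark.* Theorem 5.4 of [15] takes $\dim X-c$ invariants with generically independent differentials as input. Assertion (2) bounds the degrees in which they can be found. More generally, let $G$ be infinitesimal of height at most $r$, with $q(X)=p^l$. Since $(p^a-1)/a$ is nondecreasing in $a$, we have $d(X)\le1+l(p^r-1)/r$. For the Frobenius kernels in [15, Th. 5.5], where $q(X)=p^{rc}$, this gives $d(X)\le c(p^r-1)+1$.

## 6. Counterexamples.

We first show that $K_e$ cannot be replaced by $W^e$ in Theorem 3.1, even if the bound is relaxed to $q(X)$.

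**Proposition 6.1.** *In characteristic $2$ there is an action of a restricted Lie algebra on an irreducible affine variety, with $d(X)=3$ and $q(X)=4$, and a regular point at which $\mathfrak n\mathcal O$ is not generated by invariants in $W^4$.*

*Proof.* Let $\Lambda\subset k[\sigma_1,\sigma_2,\lambda_1,\lambda_2]$ be generated by the six monomials $\sigma_i\lambda_j\lambda_l$. Let $Q$ be the polynomial ring over $\Lambda$ in $u,v$ and $\alpha_i,\xi_i,\eta_i,\zeta_i$, $i=1,2,3$. Put $E=\lambda_1\partial_u+\lambda_2\partial_v$, and define derivations of $Q$ by
$$D_1=\partial_u+\sigma_1(\lambda_2u+\lambda_1v)E,\qquad D_2=\partial_v+\sigma_2(\lambda_2u+\lambda_1v)E .$$
One computes
$$D_1^2=\sigma_1\lambda_2E,\qquad D_2^2=\sigma_2\lambda_1E,\qquad[D_1,D_2]=(\sigma_1\lambda_1+\sigma_2\lambda_2)E .$$
These three derivations commute with $D_1$ and $D_2$ and have square zero. So $D_1,D_2$ generate a restricted Lie algebra $\mathfrak g$ of dimension five. Put
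$$w_i=\alpha_i+\xi_iu+\eta_iv+\zeta_iuv,\qquad W_0=k+u(\mathfrak g)w_1+u(\mathfrak g)w_2,\qquad W=W_0+u(\mathfrak g)w_3 ,$$
where $u(\mathfrak g)$ is the restricted enveloping algebra. Let $A\subset Q$ be generated by $W$.

Let $x$ be the image of the point where $\xi_1=\eta_2=1$ and all other generators of $Q$ vanish. We have $c\le2$ because $\mathfrak g\subset Q\partial_u+Q\partial_v$. Also $(D_iw_j)(x)=\delta_{ij}$ for $i,j\le2$. Thus $c=2$, the point $x$ is regular, and $w_1,w_2$ generate $B_x$. The tangent vector $\partial/\partial\alpha_3$ at $x$ kills $w_1$ and $w_2$ but not $w_3$. It is therefore not tangent to the orbit, and does not kill $\mathfrak n$. We will show that it kills every invariant $F\in W^4$.

The action preserves the grading by degree in $\alpha_3,\xi_3,\eta_3,\zeta_3$, so we may assume that $F$ is linear in these variables. By the Leibniz rule $F=T(w_3)$, where
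$$T=f_0+D_1\circ f_1+D_2\circ f_2+D_1D_2\circ f_{12}+D_2D_1\circ f_{21}+\cdots$$
is a sum over words in $D_1,D_2$ with coefficients in $W_0^3$. We must show that $T(1)$ vanishes at $x$.

Change the base along the homomorphism $\Lambda\to k[\epsilon_1,\epsilon_2]/(\epsilon_1,\epsilon_2)^2$ which sends $\sigma_i\lambda_i^2$ to $\epsilon_i$ and the other four generators to zero. Then
$$D_1=\partial_u\circ(1+\epsilon_1v),\qquad D_2=\partial_v\circ(1+\epsilon_2u).$$
With $\omega=1+\epsilon_1v+\epsilon_2u$ we have
$$D_1D_2=\partial_u\partial_v\circ\omega+\epsilon_1\partial_u,\qquad D_2D_1=\partial_u\partial_v\circ\omega+\epsilon_2\partial_v .$$
Every other word of length at least two equals $0$, $\epsilon_1\partial_u\partial_v$ or $\epsilon_2\partial_u\partial_v$.

Invariance of $F$ means that $\partial_uT$ and $\partial_vT$ kill $1,u,v,uv$, and so vanish identically. The operators $1,\partial_u,\partial_v,\partial_u\partial_v$ are independent with respect to right multiplication by functions. It follows that
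$$f_1=\epsilon_1f_{12},\qquad f_2=\epsilon_2f_{21},\qquad T=\partial_u\partial_v\circ f,$$
where $f\equiv f_{12}+f_{21}$ modulo $(\epsilon_1,\epsilon_2)$.

The image of $W_0$ is spanned by $1$ and by two groups of elements, with $i=1,2$:

- $w_i$, $D_1w_i$, $D_2w_i$, $D_1D_2w_i$, which are algebraically independent modulo $(\epsilon_1,\epsilon_2)$;
- $y_i=\epsilon_1\partial_uw_i+\epsilon_2\partial_vw_i$, $\epsilon_1\zeta_i$, $\epsilon_2\zeta_i$.

Write $f_1$ as a polynomial of degree at most three in these elements. Since $f_1$ vanishes modulo $(\epsilon_1,\epsilon_2)$, every term involves the second group. Now put $\zeta_1=\zeta_2=0$. We obtain $f_1=g_1y_1+g_2y_2$, where $g_1,g_2$ are polynomials of degree at most two in $w_i,\xi_i,\eta_i$. Comparison with $f_1=\epsilon_1f_{12}$ gives
$$g_1\eta_1+g_2\eta_2=0,\qquad f_{12}\equiv g_1\xi_1+g_2\xi_2 .$$
Hence $f_{12}\equiv(\xi_1\eta_2+\xi_2\eta_1)g'$, with $g'$ of degree at most one in $w_i,\xi_i,\eta_i$. This expression has degree at most one in $u,v$, so $\partial_u\partial_vf_{12}$ vanishes at $x$. The same holds for $f_{21}$ by symmetry. Therefore $T(1)$ vanishes at $x$. $\square$

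Next, linearity is needed in Theorem 4.5, even when $X$ is smooth and $\pi$ is flat at $x$.

**Proposition 6.2.** *For $p>0$ and any $N\ge1$ there is an action of $\alpha_p$ on a smooth affine variety, with $\mathcal R$ normal, and a point $x$ at which $\pi$ is flat and $\beta(x)>N$.*

*Proof.* Let $Z$ be the affine part of a smooth projective plane curve of degree $N+1$. Choose coordinates $y_1,y_2$ so that $Z$ passes through the origin and $y_1$ is a local parameter there. Let $X=Z\times\mathbb A^2$, with further coordinates $z_1,z_2$, and let $\alpha_p$ act by $D=y_1\partial_{z_1}+y_2\partial_{z_2}$. Let $W$ be spanned by $1$ and the four coordinates, and let $x$ be the origin.

The function $z=z_2-(y_2/y_1)z_1$ is invariant and is defined at $x$. In the local coordinates $y_1,z_1,z$ we have $D=y_1\partial_{z_1}$, so $\pi$ is flat at $x$.

The ring $\mathcal R$ is a polynomial ring over the homogeneous coordinate ring of the curve, and is normal. Hence $K_N=W^N$ is isomorphic to the space of polynomials of degree at most $N$ in four variables. The linear part of an invariant polynomial does not involve $z_2$. So $\partial/\partial z_2$ at $x$ kills all invariants in $K_N$, but it does not kill $z$. $\square$

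Finally, no bound in terms of $G$ holds at arbitrary points of representations. The case $G_1=G$ of the next proposition is due to Richman [14] for ordinary groups, and is proved in [10] for the groups $\alpha_{p^r}$.

**Proposition 6.3.** *Let $G_1\subset G$ be a subgroup scheme. If $G_1$ is linearly reductive, then $\beta(x)\le|G|$ for all points $x$ with stabilizer $G_1$ in all representations of $G$. Otherwise $\beta(x)$ is unbounded on such points.*

*Proof.* The first assertion follows from Theorem 4.5. Suppose that $G_1$ is not linearly reductive. Embedding $G_1\backslash G$ in a representation $V_0$, we obtain a point $x_0\in V_0$ with stabilizer $G_1$. Take $N>|G|$, and let $V=V_0\oplus k[G]^N$ and $x=(x_0,0,\ldots,0)$, with $G$ acting on $k[G]$ by translations. Let $\int$ be a nonzero invariant functional on $k[G]$. Then $F=\int\phi_1\cdots\phi_N$ is an invariant polynomial in $(\phi_1,\ldots,\phi_N)\in k[G]^N$.

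Suppose that $\beta(x)<N$. By Lemma 1.2, for some invariant $a$ with $a(x)\ne0$ the product $aF$ lies in the algebra generated by invariants of degree less than $N$. Take the component of degree one in each $\phi_i$. We find $a_0\in k[V_0]^G$ with $a_0(x_0)\ne0$ such that $a_0F$ is a sum of products of invariants. Each product has at least two factors that are linear in some $\phi_i$.

Every such factor vanishes at $y=(x_0,1,\ldots,1)$. Indeed, varying only that $\phi_i$ turns the factor into a $G_1$-invariant functional on $k[G]$. If this functional were nonzero at $1$, the trivial module would be a direct summand of the injective $G_1$-module $k[G]$, and $G_1$ would be linearly reductive.

Thus the differential of $a_0F$ at $y$ is zero. But its restriction to the first copy of $k[G]$ is $a_0(x_0)\int$, which is nonzero. This contradiction gives $\beta(x)\ge N$. $\square$

## References

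1. B. Blum-Smith and H. Derksen, Generic orbits, normal bases, and generation degree for fields of rational invariants, arXiv:2506.05650.
2. A. Broer, The direct summand property in modular invariant theory, Transform. Groups **10** (2005) 5–27.
3. J. Carvajal-Rojas, Finite torsors over strongly $F$-regular singularities, arXiv:1710.06887.
4. M. Demazure and P. Gabriel, Groupes Algébriques I, Masson, Paris, 1970.
5. H. Derksen and G. Kemper, Computational Invariant Theory, Second Edition, Springer, 2015.
6. P. Fleischmann, The Noether bound in invariant theory of finite groups, Adv. Math. **156** (2000) 23–32.
7. P. Fleischmann, G. Kemper and C. Woodcock, Homomorphisms, localizations and a new algorithm to construct invariant rings of finite groups, J. Algebra **309** (2007) 497–517.
8. J. Fogarty, On Noether's bound for polynomial invariants of a finite group, Electron. Res. Announc. Amer. Math. Soc. **7** (2001) 5–7.
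9. M. Hochster, Contracted ideals from integral extensions of regular rings, Nagoya Math. J. **51** (1973) 25–43.
10. G. Kemper, C. Liedtke and C. Ott, On Noether's degree bound for finite group schemes, arXiv:2505.24752.
11. H. Matsumura, Commutative Ring Theory, Cambridge University Press, 1986.
12. E. Noether, Der Endlichkeitssatz der Invarianten endlicher Gruppen, Math. Ann. **77** (1916) 89–92.
13. J.E. Olson, A combinatorial problem on finite abelian groups I, J. Number Theory **1** (1969) 8–10.
14. D.R. Richman, Invariants of finite groups over fields of characteristic $p$, Adv. Math. **124** (1996) 25–48.
15. S. Skryabin, Invariants of finite group schemes, J. London Math. Soc. **65** (2002) 339–360; arXiv:math/0107019.
16. S. Skryabin, Invariants of finite Hopf algebras, Adv. Math. **183** (2004) 209–239.
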